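\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Travelling waves with instantaneous nonlinearity]{Travelling waves for Maxwell's equations with instantaneous nonlinearity in nonsymmetric media}
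\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact, exponentially localized travelling waves for the full Maxwell system when the nonlinear polarization is an instantaneous function of the electric field. No time average is taken, no harmonic is discarded, and no symmetry or polarization is imposed. The medium is a waveguide of arbitrary cross-section or a periodic medium, and its linear response may have Lorentz dispersion. The main hypothesis is that, in and near the nonlinear material, the wave is slower than light of infinite frequency. For saturable laws and bounded measurable coefficients we give a necessary and sufficient condition for existence, with no restriction on the amplitude. For the Kerr law $\chi(x)|E|^2E$ we show that waves bifurcate from guided modes and from band edges. In particular, homogeneous Lorentz--Kerr media carry exact self-trapped beams. The proof combines a dual variational principle with compensated compactness.
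\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper is about travelling waves
\begin{equation}\label{eq:wave}
E(x,z,t)=\sum_{n\ \mathrm{odd}}E_n(x)e^{in\theta},\qquad \theta=kz+\omega t,\quad E_{-n}=\overline{E_n},
\end{equation}
which move along the $z$-axis with speed $c=\omega/k>0$ and are localized in $x\in\R^2$. They are to solve Maxwell's equations
$$
\nabla\times E+\partial_tB=0,\qquad \nabla\times B=\partial_tD,\qquad \Div D=\Div B=0
$$
in a nonmagnetic medium with the material law
\begin{equation}\label{eq:law}
D=\eps_\infty(x)E+\sum_{j=1}^m p_j+\chi(x)g(|E|^2)E,\qquad \partial_t^2p_j+\nu_j^2p_j=b_j(x)E.
\end{equation}
Light in vacuum has speed one. The oscillators $p_j$ describe lossless material dispersion, and $m=0$ is allowed. The last term in $D$, which we denote by $f(x,E)$, is instantaneous. For $g(s)=s$ this is the standard Maxwell--Lorentz--Kerr system of nonlinear optics, see e.g. \cite{SBWM}.

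Most of the rigorous theory of self-guided light replaces $|E|^2$ in \eqref{eq:law} by its time average, so that a single harmonic suffices. In cylindrically symmetric media this theory goes back to Stuart and his collaborators \cite{Stuart,StuartZhou}; see also \cite{MS}. Mederski and Reichel \cite{MR} removed the symmetry assumption by solving a strongly indefinite elliptic system for the profile $E_1$, and Dohnal and Romani \cite{DR} constructed monochromatic waves near band edges of photonic crystals. The purpose of this theory is to obtain exact solutions in place of Schr\"odinger approximations. One approximation remains in it, however. An instantaneous nonlinearity generates the frequencies $3\omega,5\omega,\dots$, and the average removes them.

Much less is known without the average. The first exact travelling waves were found in slabs whose coefficients contain Dirac measures \cite{BIR,KR}. Ohrem and Reichel \cite{OR1} treated bounded coefficients, for a defocusing instantaneous nonlinearity confined to the core of a slab or cylindrical waveguide and for specially chosen periods. Focusing nonlinearities are covered in \cite{OR2,Ohrem}, but there the nonlinear response has to be retarded, which smooths the high harmonics. In all these papers the symmetry reduces Maxwell's equations to a scalar equation for a transverse electric field. The polychromatic solutions in \cite{DHH} live in a one-dimensional geometry and decay in time.

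Our aim is to remove the time average and the symmetry together. As far as we know, the results below give the first exact travelling waves for an instantaneous law in media without slab or cylindrical symmetry.

Put $\nabla_n=(\partial_1,\partial_2,ink)$ and
$$
\eps(x,\nu)=\eps_\infty(x)+\sum_{j=1}^m\frac{b_j(x)}{\nu_j^2-\nu^2},\qquad \eps_n=\eps(\cdot,n\omega),\qquad
T_n=\frac1{n^2\omega^2}\nabla_n\times\nabla_n\times{}-\eps_n .
$$
The index $n$ is always odd, and $T_n$ is self-adjoint on its maximal domain in $L^2(\R^2;\C^3)$. Up to a factor and complex notation, $T_1$ is the linear operator of \cite{MR}. We regard fields as functions of $(x,\theta)\in\R^2\times\T$, where $\T=\R/2\pi\Z$. A \emph{travelling wave} is a field $E\in L^2(\R^2\times\T)$ of the form \eqref{eq:wave} such that $P:=f(x,E)\in L^2$ and
\begin{equation}\label{eq:main}
T_nE_n=P_n\qquad\text{for all }n.
\end{equation}
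Then $B_n=\frac{i}{n\omega}\nabla_n\times E_n$, $D_n=\eps_nE_n+P_n$ and $p_{j,n}=b_jE_n/(\nu_j^2-n^2\omega^2)$ define square integrable fields that solve Maxwell's equations and \eqref{eq:law} in the sense of distributions.

Three difficulties arise. First, the problem is quasilinear: $T_n^{-1}$ does not tend to zero as $n\to\infty$, so there is no compactness in $\theta$. Second, $T_n^{-1}$ is not smoothing in $x$ either, because the curl vanishes on gradients. Third, the equation for the high harmonics is hyperbolic wherever $c^2\eps_\infty>1$, and this produces small divisors.

We fix $k>0$ and write $\sup$, $\inf$ for essential bounds. We always assume that $\eps_\infty,b_j,\chi\in L^\infty(\R^2)$, $\inf\eps_\infty>0$, $b_j\ge0$ and $\nu_j>0$. The nonlinear material occupies a set $\Omega$ of positive measure, with $\inf_\Omega\chi>0$ and $\chi=0$ outside $\Omega$. The medium is of one of two types.
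\begin{itemize}
\item[(W)] \emph{Waveguides.} $\Omega$ is bounded, and $\eps_\infty$, $b_j$ are constant outside a bounded set. We write $\eps_n^{\rm cl}$ for the value of $\eps_n$ in this cladding.
\item[(P)] \emph{Periodic media.} $\eps_\infty$, $b_j$ and $\chi$ are $\Z^2$-periodic.
\end{itemize}
A frequency $\omega>0$ is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] $n\omega\ne\nu_j$ and $\inf\eps_n>0$ for all $n$ and $j$.
\item[(A2)] $c^2\sup_{\cO}\eps_\infty<1$. Here $\cO=\R^2$ in case (P), and $\cO=\{x:\dist(x,\Omega)<d_0\}$ for some $d_0>0$ in case (W). In case (W), moreover, $c^2\sup_n\eps_n^{\rm cl}<1$.
\end{itemize}
The admissible frequencies form an open set. Condition (A1) says that the medium is transparent for all harmonics. The condition on the cladding prevents them from radiating. The first part of (A2) says that near the nonlinear material the wave is slower than light of infinite frequency. We single out the case where this holds everywhere:
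\begin{itemize}
\item[(U)] $c^2\sup_{\R^2}\eps_\infty<1$.
\end{itemize}
In the usual Sellmeier model of a dielectric one has $\eps_\infty=1$, and (U) just means $c<1$.

An admissible $\omega$ is \emph{nonresonant} if every $T_n$ has a bounded inverse $R_n$ and
$$
\limsup_{n\to\infty}n^{-1}\log\|R_n\|\le0 .
$$
Under (U) this only requires that finitely many harmonics avoid the linear spectrum. In any waveguide almost every admissible frequency is nonresonant, and under (U) the exceptions are isolated; see Lemma~\ref{lem:spec}.

We first consider saturable laws, as in \cite{Stuart}.
\begin{itemize}
\item[(G)] $g\in C^1([0,\infty))$, $g(0)=0$, $g'>0$ on $[0,\infty)$, $\int_0^\infty sg'(s)\,ds=\infty$, and
$\Lambda:=\sup_{s\ge0}\big(g(s)+2sg'(s)\big)<\infty$.
\item[(S)] $c^2\sup_\Omega(\eps_\infty+\Lambda\chi)<1$.
\end{itemize}
Put $g_\infty=\lim_{s\to\infty}g(s)\le\Lambda$. The model case is $g(s)=s/(1+s)$, with $g_\infty=1$ and $\Lambda=9/8$. Condition (S) expresses that the nonlinear equation is elliptic at high frequencies in $\Omega$.

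\begin{Th}\label{th:1}
Assume (W) or (P). Let $\omega$ be admissible and nonresonant, and let (G) and (S) hold. Then a nontrivial travelling wave exists if and only if
\begin{equation}\label{eq:crit}
0\in\sigma(T_n-\lambda\chi)\quad\text{for some $n$ and some }\lambda\in(0,g_\infty).
\end{equation}
Every travelling wave is exponentially localized: $e^{\beta|x|}(|E|+|B|+|D|)\in L^2(\R^2\times\T)$ for some $\beta>0$.
\end{Th}

Thus the existence problem is reduced to a linear one. A wave exists exactly when some harmonic meets the linear spectrum as the permittivity is raised from its value at zero intensity to its saturated value.

For the Kerr law we need bounded fields, and hence some regularity. Step-index media are included.
\begin{itemize}
\item[(R)] There is a closed one-dimensional $C^2$-submanifold $\Gamma\subset\R^2$ without boundary, possibly empty, such that $\eps_\infty,b_j,\chi$ are Lipschitz on each component of $\R^2\setminus\Gamma$, and $\Omega$ is a union of such components. $\Gamma$ is compact in case (W) and periodic in case (P).
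\end{itemize}
A \emph{linear mode} at $\omega_*$ is a solution of $T_1E_*=0$ for $\omega=\omega_*$ which is a guided mode in case (W) and a Bloch wave in case (P). The first means $E_*\in L^2$. The second means that $|E_*|$ and $|\nabla_1\times E_*|$ are periodic and locally square integrable.

\begin{Th}\label{th:2}
Let $g(s)=s$, and assume (R) and either (W) or (P). Let $\omega_*$ be admissible, and suppose that (U) holds at $\omega_*$ or that $m=0$. Suppose there is a linear mode at $\omega_*$ which does not vanish identically on $\Omega$. In case (P) suppose also that $\omega_*$ is a band edge, in the sense that all $\omega<\omega_*$ close to $\omega_*$ are nonresonant.

Then there is a set $\cG\subset(0,\omega_*)$, of density one at $\omega_*$ from the left, such that for every $\omega\in\cG$ there is a nontrivial, exponentially localized travelling wave $E$. Moreover:
\begin{itemize}
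\item[(a)] Under (U) the set $\cG$ is an interval $(\omega_*-\eta_0,\omega_*)$, and $E$ is piecewise H\"older continuous and decays exponentially in the pointwise sense.
\item[(b)] As $\omega\to\omega_*$ in $\cG$, the norm $\|E\|_{L^2}$ stays bounded and $\|E\|_{L^\infty(\Omega\times\T)}\to0$.
\item[(c)] In case (W), $\|E\|_{L^2}$ is comparable to $(\omega_*-\omega)^{1/2}$. The $L^2$-distance from $E/\|E\|_{L^2}$ to the space of solutions of the linear problem at $\omega_*$ tends to zero.
\end{itemize}
\end{Th}

In a waveguide we assume neither that the mode is simple nor that its harmonics avoid other modes. The mode cannot vanish on $\Omega$ if the medium outside $\Omega$ consists of cladding, because the homogeneous cladding has no modes. So the theorem applies to every guided mode of admissible frequency in a Lorentz--Kerr fibre with arbitrary $C^2$ cross-section surrounded by vacuum. It also applies to every guided mode of a nondispersive waveguide with a nonlinear inclusion in its cladding. For the existence of guided modes see \cite{BB}.

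In a homogeneous medium all conditions are explicit.

\begin{Cor}\label{cor}
Let $\eps_\infty=1$, $m=1$, let $b_1,\chi$ be positive constants, and let $I=\big(\frac13\sqrt{\nu_1^2+b_1},\,\nu_1\big)$.
\begin{itemize}
\item[(a)] Assume (G), $\omega\in I$, $\Lambda\chi\le\eps(\omega)-1$ and $k^2/\omega^2>\eps(\omega)$. A nontrivial travelling wave exists if and only if $k^2/\omega^2<\eps(\omega)+g_\infty\chi$. Its amplitude satisfies $\chi g(\|E\|_{L^\infty}^2)\ge k^2/\omega^2-\eps(\omega)$, so it tends to infinity at the upper end of this range.
\item[(b)] Let $g(s)=s$, $\omega_*\in I$ and $k^2=\omega_*^2\eps(\omega_*)$. A nontrivial, exponentially localized travelling wave exists for every $\omega<\omega_*$ close to $\omega_*$.
\end{itemize}
\end{Cor}

Dispersion is essential here. If $m=0$ and (U), (S) hold, then \eqref{eq:crit} fails and there is no wave. For the time-averaged law, in contrast, $\omega^2\sup\eps<k^2$ is precisely the regime of \cite{MR}. Two cases remain outside our results: Kerr waves of large amplitude, and nonlinear material in a region where $c^2\eps_\infty>1$, such as the core of a nondispersive fibre.

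The proofs use $P$ as the unknown. This is the dual method of Clarke and Ekeland \cite{CE}, which was applied to Maxwell's equations by Mandel \cite{Mandel} and Ohrem \cite{Ohrem}. In their settings the relevant inverse operator is locally compact, and here it is not. We replace compactness by a one-sided estimate. Up to lower order terms, Maxwell's equations give $\int E\cdot D\le c^2\int|D|^2$ locally, a statement of compensated compactness type \cite{Murat}. Under (S) the convexity of the dual nonlinearity dominates the resulting noncompact term. The small divisors are controlled by the same estimate, since the $n$-th harmonic is damped exponentially in $n$ on its way from the hyperbolic region to $\Omega$. The idea of keeping the nonlinearity in the elliptic region comes from \cite{OR1}.

Section~\ref{sec:2} contains the linear estimates. In Section~\ref{sec:3} we set up the dual functional, and in Section~\ref{sec:4} we find critical points. Section~\ref{sec:5} deals with decay and regularity, and Section~\ref{sec:6} completes the proofs.

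\section{Variational setting}\label{sec:2}

We write $|\cdot|_q$ for the $L^q$-norm and $\langle\cdot,\cdot\rangle$ for the $L^2$-product, on $\R^2$ or on $\R^2\times\T$, where $\T$ has measure one. Let $\cH$ be the space of real $L^2$-fields of the form \eqref{eq:wave}, and let $\cH_\Omega$ consist of those that vanish outside $\Omega\times\T$. For admissible $\omega$, the functions $\eps_n$ are bounded above and away from zero uniformly in $n$, and $|\eps_n-\eps_\infty|_\infty\le Cn^{-2}$. In this section the constants do not depend on $n$ and are locally uniform in the admissible frequency $\omega$. Until \eqref{eq:R}, the letters $E,P,D,B$ denote single harmonics.

Let $\Pi_n$ be the orthogonal projection onto $\cV_n=\{u\in L^2(\R^2;\C^3):\nabla_n\cdot u=0\}$. Then $\cV_n^\perp=\nabla_nH^1(\R^2)$. Put
$$
K_n=n^2\omega^2(-\Delta+n^2k^2)^{-1},\qquad\text{so that }0\le K_n\le c^2 .
$$
Since $\nabla_n\times\nabla_n\times{}=(-\Delta+n^2k^2)\Pi_n$, the equation $T_nE=P$ with $E,P\in L^2$ is equivalent to
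\begin{equation}\label{eq:D}
D:=\eps_nE+P\in\cV_n,\qquad \Pi_nE=K_nD .
\end{equation}
Eliminating $E$, we obtain
\begin{equation}\label{eq:A}
A_nD=\Pi_n(P/\eps_n),\qquad A_n:=\Pi_n\eps_n^{-1}-K_n\colon\cV_n\to\cV_n .
\end{equation}
The operator $A_n$ is bounded and self-adjoint. If it is invertible, then so is $T_n$, and $\|R_n\|\le C(1+\|A_n^{-1}\|)$. Since $A_n\ge\inf\eps_n^{-1}-c^2$, this is the case whenever $c^2\sup\eps_n<1$. In particular, under (U) the $R_n$ exist and are uniformly bounded for large $|n|$.

For $u\in L^2$ let $G_nu$ be the unique $w\in\cV_n^\perp$ with $\eps_nw-u\in\cV_n$. The operator $G_n$ is bounded, and $\langle G_nu,u\rangle=\int\eps_n|w|^2\ge0$. From \eqref{eq:D} we get
\begin{equation}\label{eq:G}
E=(1-G_n\eps_n)v-G_nP,\qquad\text{where } v=K_nD\in H^2(\R^2).
\end{equation}

The following local estimate is the basis of the paper.

\begin{Lem}\label{lem:loc}
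Let $T_nE=P$ with $E,P\in L^2$. Put $B=\frac i{n\omega}\nabla_n\times E$ and $W=(|E|^2+|B|^2)^{1/2}$. Let $\zeta\ge0$ be a bounded Lipschitz function on $\R^2$, and put $r=|n|^{-1}\big|\,|\nabla\zeta|\,W\big|_2$.
\begin{itemize}
\item[(a)] We have $\|B\|_{H^1}\le C|n||D|_2$, $|W|_2\le C(|E|_2+|P|_2)$ and
$$\big|\langle\zeta^2D,E\rangle-|\zeta B|_2^2\big|\le Cr|\zeta B|_2 .$$
\item[(b)] If $c^2\eps_n\le1-\delta$ on $\{\zeta>0\}$, where $\delta>0$, then with $\rho_n=c^2/(1-c^2\eps_n)$,
\begin{align}
|\zeta W|_2&\le C_\delta(|\zeta P|_2+r),\label{eq:loc1}\\
\re\langle\zeta^2P,E\rangle&\le\int\zeta^2\rho_n|P|^2+C_\delta\,r(|\zeta P|_2+r).\label{eq:loc2}
\end{align}
\end{itemize}
\end{Lem}

\begin{proof}
We have $\nabla_n\times E=-in\omega B$, $\nabla_n\times B=in\omega D$ and $\nabla_n\cdot B=0$. By Plancherel's theorem,
$$
|\nabla u|_2^2+n^2k^2|u|_2^2=|\nabla_n\times u|_2^2+|\nabla_n\cdot u|_2^2 .
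$$
The choice $u=B$ gives the $H^1$-bound, and $u=\zeta B$ gives
\begin{equation}\label{eq:BD}
|\zeta B|_2\le c|\zeta D|_2+r/k .
\end{equation}
Since $\nabla_n\times$ is self-adjoint,
$$
\langle\zeta^2D,E\rangle=\frac1{in\omega}\langle B,\nabla_n\times(\zeta^2E)\rangle=|\zeta B|_2^2+\frac2{in\omega}\langle\zeta B,\nabla\zeta\times E\rangle .
$$
This is the last estimate in (a). For $\zeta=1$ it gives the bound on $|W|_2$.

For (b), combine this identity with \eqref{eq:BD} to get
$$
\re\langle\zeta^2D,E\rangle\le c^2|\zeta D|_2^2+Cr(|\zeta D|_2+r).
$$
Put $q=\eps_n^{-1}-c^2$ and $Z=\re\langle\zeta^2P/\eps_n,D\rangle$. Inserting $E=(D-P)/\eps_n$ we find
$$
\int\zeta^2q|D|^2\le Z+Cr(|\zeta D|_2+r).
$$
Since $q$ is bounded away from zero on $\{\zeta>0\}$, it follows that $|\zeta D|_2\le C_\delta(|\zeta P|_2+r)$, and hence \eqref{eq:loc1} holds. Next, $2Z\le\int\zeta^2q|D|^2+\int\zeta^2|P|^2/(q\eps_n^2)$, so
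$$
Z\le\int\frac{\zeta^2|P|^2}{q\eps_n^2}+C_\delta\,r(|\zeta P|_2+r).
$$
Now \eqref{eq:loc2} follows from $\re\langle\zeta^2P,E\rangle=Z-\int\zeta^2|P|^2/\eps_n$ and $(q\eps_n^2)^{-1}-\eps_n^{-1}=\rho_n$.
\end{proof}

By (A2), part (b) applies for all large $|n|$, with a fixed $\delta$, whenever $\{\zeta>0\}\subset\cO$. With an exponential weight in the manner of Agmon \cite{Agmon}, it shows that $\Omega$ hardly feels the small divisors.

\begin{Lem}\label{lem:tunnel}
There is $\beta_0>0$ such that $\|R_n1_\Omega\|\le C(1+e^{-\beta_0|n|}\|R_n\|)$ whenever $R_n$ exists.
\end{Lem}

\begin{proof}
We only need to consider case (W) and large $|n|$. Let $P\in L^2(\R^2;\C^3)$ be arbitrary, let $E=R_nP$, and put
$$
\zeta=\big(e^{-\beta_0|n|\dist(x,\Omega)/d_0}-e^{-\beta_0|n|}\big)_+ .
$$
Then $\{\zeta>0\}=\cO$, $\zeta\le1$ and $|\nabla\zeta|\le\beta_0|n|d_0^{-1}(\zeta+e^{-\beta_0|n|})$. By \eqref{eq:loc1},
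$$
|\zeta W|_2\le C\big(|P|_2+\beta_0|\zeta W|_2+\beta_0e^{-\beta_0|n|}|W|_2\big).
$$
For small $\beta_0$ the middle term can be absorbed. For large $|n|$ we have $\zeta\ge1/2$ on $\Omega$. Since $|W|_2\le C(1+\|R_n\|)|P|_2$, this proves the bound for $1_\Omega R_n$. Its adjoint is $R_n1_\Omega$.
\end{proof}

The next lemma uses the min-max principle, as in \cite{BB}.

\begin{Lem}\label{lem:spec}
Assume (W), and let $I$ be a compact interval of admissible frequencies. Put $d_n(\omega)=\dist\big(0,\sigma(\omega^{-2}A_n(\omega))\big)$. There are $c_0,C>0$ such that for all $n$:
\begin{itemize}
\item[(a)] $0$ is not in the essential spectrum of $A_n(\omega)$ for $\omega\in I$;
\item[(b)] $|\{\omega\in I:d_n(\omega)\le s\}|\le Cn^2s$ for all $s>0$;
\item[(c)] for each $\omega_*\in I$ there is $\eta_n>0$ such that $d_n(\omega)\ge c_0|\omega-\omega_*|$ for $\omega\in I$ with $|\omega-\omega_*|<\eta_n$.
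\end{itemize}
Almost every $\omega\in I$ is nonresonant. If (U) holds on $I$, only finitely many $\omega\in I$ are resonant.
\end{Lem}

\begin{proof}
We have $\omega^{-2}A_n=\Pi_n(\omega^2\eps_n)^{-1}-n^2(-\Delta+n^2k^2)^{-1}$. By (A2) we can fix $s_0>0$ such that $V=((\omega^2\eps_n)^{-1}-s_0)^{-1}$ is positive and uniformly bounded, and $V\le k^2$ outside a fixed square $Q$.

Let $D\ne0$ lie in the spectral subspace of $\omega^{-2}A_n$ for $(-\infty,s_0)$, and put $u=n^2(-\Delta+n^2k^2)^{-1}D$. Then $\int|D|^2/V<\langle u,D\rangle$. The Cauchy--Schwarz inequality gives
$$
n^{-2}|\nabla u|_2^2+k^2|u|_2^2=\langle u,D\rangle<\int V|u|^2,\qquad\text{hence}\qquad\int_Q|\nabla u|^2<Cn^2\int_Q|u|^2 .
$$
So $D\mapsto u|_Q$ is injective on this subspace. Counting Neumann eigenvalues of $Q$ shows that its dimension is at most $Cn^2$. This proves (a). It also shows that the spectrum below $s_0$ consists of min-max values $\mu_{n,j}(\omega)$ with $j\le Cn^2$.

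Since $\partial_\nu\eps\ge0$ for $\nu>0$, we have $\partial_\omega(\omega^2\eps_n)^{-1}\le-c_0<0$ uniformly. Hence each $\mu_{n,j}$ is continuous and decreases with slope at most $-c_0$. This gives (b) for $s<s_0$, and (b) is trivial for larger $s$. It also gives (c), since either $\mu_{n,j}(\omega_*)=0$ or $\mu_{n,j}$ stays away from zero near $\omega_*$.

Each $d_n$ has finitely many zeros in $I$. By (b) and the Borel--Cantelli lemma, almost every $\omega$ satisfies $d_n(\omega)>n^{-4}$ for all large $|n|$. The last two claims follow.
\end{proof}

From now on capital letters without index denote fields in $\cH$. For nonresonant $\omega$, Lemma~\ref{lem:tunnel} shows that
\begin{equation}\label{eq:R}
\cR P:=\sum_n(R_nP_n)e^{in\theta}
\end{equation}
defines a bounded operator $\cR\colon\cH_\Omega\to\cH$, whose bilinear form on $\cH_\Omega$ is symmetric. Under (U) it is bounded on all of $\cH$. Equation \eqref{eq:main} becomes $E=\cR f(x,E)$.

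\section{Dual variational approach}\label{sec:3}

In Sections~\ref{sec:3} and \ref{sec:4} we make the assumptions of Theorem~\ref{th:1}, and constants may depend on $\omega$ and $g$. Put $a=1/(\Lambda\chi)$ on $\Omega$. Condition (S) says that $c^2/(1-c^2\eps_\infty)<a$ uniformly on $\Omega$. So we may fix $\delta\in(0,1/3)$ such that
\begin{equation}\label{eq:rho}
\rho_n\le(1-3\delta)a\quad\text{on $\Omega$ for all large }|n|.
\end{equation}
We work in the reflexive space $X=\cH_\Omega\cap L^{4/3}$ with the norm $\|P\|=|P|_2+|P|_{4/3}$.

\begin{Lem}\label{lem:gard}
There are $N$ and $p\in(2,4)$ such that for $P\in X$, with $v_n=\Pi_nR_nP_n$ and $p'=p/(p-1)$,
\begin{align}
\langle\cR P,P\rangle&\le(1-2\delta)\int a|P|^2+C|P|_{p'}\sum_{|n|\le N}|v_n|_p,\label{eq:g1}\\
\langle\cR P,P\rangle&\le(1-\delta)\int a|P|^2+C|P|_{4/3}^2 .\label{eq:g2}
\end{align}
\end{Lem}

\begin{proof}
Apply \eqref{eq:loc2} with a fixed $\zeta$ that equals one on $\Omega$ and is supported in $\cO$. Since $\cR$ is bounded, $r\le C|n|^{-1}|P_n|_2$. By \eqref{eq:rho}, there is $N$ such that $\langle R_nP_n,P_n\rangle\le(1-2\delta)\int a|P_n|^2$ for $|n|>N$.

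For $|n|\le N$ we use the argument of Meyers \cite{Meyers}. With $M=\sup\eps_n$, the field $w=G_nu$ solves
$$w=(1-\Pi_n)\big((1-\eps_n/M)w+u/M\big).$$
By the Mikhlin and Riesz--Thorin theorems, the norm of $1-\Pi_n$ on $L^p$ tends to one as $p\to2$. Since $|1-\eps_n/M|_\infty<1$, a Neumann series shows that $G_n$ is bounded on $L^p$ for $p>2$ close to $2$. Now \eqref{eq:G} and $G_n\ge0$ give $\langle R_nP_n,P_n\rangle\le C|v_n|_p|P_n|_{p'}$. Summing over $n$ proves \eqref{eq:g1}.

Finally $|v_n|_p\le C\|v_n\|_{H^2}\le C|P|_2$ for $|n|\le N$, and $4/3<p'<2$. Interpolation and Young's inequality yield \eqref{eq:g2}.
\end{proof}

For $x\in\Omega$, the map $f(x,\cdot)$ is an odd homeomorphism of $\R^3$. It is the gradient of a convex function $F$ with $F(x,0)=0$ and $0\le\nabla^2F\le\Lambda\chi$. Let $\psi$ be its inverse and $F^*$ the Legendre transform of $F$, so that $\nabla F^*=\psi$. We suppress $x$ in the notation. By (G), for $P,Q\in\R^3$,
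\begin{gather}
C^{-1}(|P|^{1/3}+|P|)\le|\psi(P)|\le C(|P|^{1/3}+|P|),\label{eq:psi1}\\
(\psi(P)-\psi(Q))\cdot(P-Q)\ge a|P-Q|^2,\label{eq:psi2}\\
F^*(P)-\tfrac12\psi(P)\cdot P=\chi\,h(|\psi(P)|^2),\qquad h(s):=\tfrac12\int_0^s\tau g'(\tau)\,d\tau .\label{eq:psi3}
\end{gather}
Both $F^*(P)$ and $\psi(P)\cdot P$ are comparable to $|P|^{4/3}+|P|^2$, and $h(s)\to\infty$ as $s\to\infty$. The functional
$$
J(P)=\int_{\Omega\times\T}F^*(P)-\frac12\langle\cR P,P\rangle
$$
is of class $C^1$ on $X$. If $J'(P)=0$, then $\psi(P)=\cR P$ on $\Omega\times\T$, because both sides change sign under $\theta\mapsto\theta+\pi$. Hence $E=\cR P$ is a travelling wave with $f(x,E)=P$.

By \eqref{eq:psi2} we have $\psi(P)\cdot P\ge a|P|^2$ and $F^*(P)\ge a|P|^2/2$. Therefore \eqref{eq:g2} gives
\begin{equation}\label{eq:geom}
J(P)\ge\delta\int F^*(P)-C|P|_{4/3}^2,\qquad J'(P)P\ge\delta\int\psi(P)\cdot P-C|P|_{4/3}^2 .
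\end{equation}
In particular, $\inf_{\|P\|=r_0}J>0$ for small $r_0>0$.

\section{Compactness of Cerami sequences}\label{sec:4}

\begin{Lem}\label{lem:cc}
If $P^j\weakto0$ in $\cH_\Omega$ and $0\le\zeta\in C_c^\infty(\cO)$, then
$$
\limsup_{j\to\infty}\Big(\langle\zeta^2P^j,\cR P^j\rangle-(1-\delta)\int\zeta^2a|P^j|^2\Big)\le0 .
$$
\end{Lem}

\begin{proof}
Let $E^j=\cR P^j$. By \eqref{eq:loc2} and \eqref{eq:rho}, for large $N$ the harmonics $|n|>N$ contribute at most $C/N$, uniformly in $j$. For fixed $n$, the sequence $B_n^j$ tends to zero weakly in $H^1$, hence strongly in $L^2_{\rm loc}$. By Lemma~\ref{lem:loc}(a),
$$
\re\langle\zeta^2P_n^j,E_n^j\rangle\le\re\langle\zeta^2D_n^j,E_n^j\rangle\le|\zeta B_n^j|_2^2+C|\zeta B_n^j|_2\to0 .
$$
Let $j\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{Prop}\label{prop:mp}
Let $P^0\in X$ satisfy $J(sP^0)\to-\infty$ as $s\to\infty$. Then $J$ has a critical point $P\ne0$, and $E=\cR P$ satisfies
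$$
\int\chi\,h(|E|^2)\le\max_{s\ge0}J(sP^0).
$$
\end{Prop}

\begin{proof}
By \eqref{eq:geom}, $J$ has the mountain pass geometry. The mountain pass theorem in Cerami's form \cite[Chapter IV]{Ekeland} gives a sequence $(P^j)$ with
$$
J(P^j)\to\ell,\qquad(1+\|P^j\|)J'(P^j)\to0,\qquad0<\ell\le\max_{s\ge0}J(sP^0).
$$
By \eqref{eq:psi3},
\begin{equation}\label{eq:level}
\int\chi\,h(|\psi(P^j)|^2)=J(P^j)-\tfrac12J'(P^j)P^j\to\ell .
\end{equation}

\emph{Step 1. The sequence is bounded.} By \eqref{eq:geom}, $|P^j|_2\le C(1+|P^j|_{4/3})$. For $\varrho>0$ let $S_j=\{|\psi(P^j)|>\varrho\}$. By \eqref{eq:level}, $|S_j|\le C/h(\varrho^2)$. Outside $S_j$ we have $|P^j|^{4/3}\le C_\varrho\,h(|\psi(P^j)|^2)$, since $g'>0$ on $[0,\varrho^2]$. H\"older's inequality now gives
$$
|P^j|_{4/3}\le C_\varrho+Ch(\varrho^2)^{-1/4}|P^j|_2 .
$$
Taking $\varrho$ large proves the claim.

\emph{Step 2. Local strong convergence.} Along a subsequence, $P^j\weakto P$ in $X$. Put $Q^j=P^j-P$ and let $0\le\zeta\in C_c^\infty(\cO)$. Then $(J'(P^j)-J'(P))(\zeta^2Q^j)\to0$. By \eqref{eq:psi2} and Lemma~\ref{lem:cc},
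$$
\int\zeta^2a|Q^j|^2\le\langle\zeta^2Q^j,\cR Q^j\rangle+o(1)\le(1-\delta)\int\zeta^2a|Q^j|^2+o(1).
$$
Hence $P^j\to P$ in $L^2_{\rm loc}$, and by \eqref{eq:psi1} also $\psi(P^j)\to\psi(P)$ in $L^2_{\rm loc}$. So $J'(P)=0$. The asserted inequality follows from \eqref{eq:level} and Fatou's lemma.

\emph{Step 3. A nonzero limit.} In case (W), $\Omega$ is bounded, so Step 2 gives $P^j\to P$ in $X$. Thus $J(P)=\ell>0$.

In case (P), $J$ is invariant under $\Z^2$-translations. By Step 2 it suffices to find $y_j\in\Z^2$ such that $P^j(\cdot+y_j)$ does not tend weakly to zero. Suppose there is no such sequence. For fixed $n$, the fields $v_n^j=\Pi_nR_nP_n^j$ are bounded in $H^2$, and all their translates tend weakly to zero. Hence $\sup_y\int_{|x-y|<1}|v_n^j|^2\to0$. Lions' lemma \cite[Lemma 1.21]{Willem} gives $|v_n^j|_p\to0$. By \eqref{eq:g1},
$$
2\delta\int\psi(P^j)\cdot P^j\le J'(P^j)P^j+o(1)\to0 .
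$$
So $P^j\to0$ in $X$, which contradicts $\ell>0$.
\end{proof}

\section{Localization and regularity}\label{sec:5}

\begin{Prop}\label{prop:decay}
Under the assumptions of Theorem~\ref{th:1}, every travelling wave is exponentially localized.
\end{Prop}

\begin{proof}
Let $\phi=\min\{|x|,L\}$, and let $W_n$ be as in Lemma~\ref{lem:loc}. It suffices to bound $\sum_n|e^{\beta\phi}W_n|_2^2$ independently of $L$ for some $\beta>0$. Note that $\sum_n|W_n|_2^2<\infty$.

In case (W) take $\zeta=\zeta_0e^{\beta\phi}$. Here $\zeta_0$ is a Lipschitz cut-off which is supported in the cladding, vanishes on $\Omega$, and equals one near infinity. By (A2), estimate \eqref{eq:loc1} applies to all $n$. It gives $|\zeta W_n|_2\le C\beta|\zeta W_n|_2+C|W_n|_2$, which is enough for small $\beta$.

In case (P) take $\zeta=e^{\beta\phi}$. We begin with an estimate of Combes--Thomas type \cite{CT}. For $Q\in L^2(\R^2;\C^3)$ let $\widehat E=R_nQ$, with associated fields $\widehat D$, $\widehat B$. Their norms are at most $C|Q|_2$, uniformly in $n$. Integrating by parts as in Lemma~\ref{lem:loc}, we see that both $\langle\zeta E_n,\widehat D\rangle$ and $\langle\zeta D_n,\widehat E\rangle$ differ from $\langle\zeta B_n,\widehat B\rangle$ by at most $C\beta|\zeta W_n|_2|Q|_2$. Their difference is $\langle\zeta E_n-R_n(\zeta P_n),Q\rangle$. Thus
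$$
|\zeta E_n-R_n(\zeta P_n)|_2\le C\beta|\zeta W_n|_2 .
$$
For small $\beta$, Lemma~\ref{lem:loc}(a) gives $|\zeta W_n|_2\le C(|\zeta E_n|_2+|\zeta P_n|_2)$. Together these yield
\begin{equation}\label{eq:ct}
|\zeta W_n|_2\le C|\zeta P_n|_2,\qquad|\zeta E-\cR(\zeta P)|_2\le C\beta|\zeta P|_2 .
\end{equation}

Now write $P=\gamma E$ with $\gamma=\chi g(|E|^2)$. Since $\gamma\le C\min\{1,|E|^2\}$, we have $\gamma^{1/2}\in L^4$ and $\zeta P\in X$. Put $Z=\int\zeta^2\gamma|E|^2=\langle\zeta P,\zeta E\rangle$. Then $Z\ge\int a|\zeta P|^2$. By \eqref{eq:ct} and \eqref{eq:g2},
$$
Z\le(1-\delta+C\beta)Z+C|\zeta P|_{4/3}^2 .
$$
By H\"older's inequality, $|\zeta P|_{4/3}\le C_\varrho+\|\gamma^{1/2}\|_{L^4(\{|x|>\varrho\})}Z^{1/2}$ for every $\varrho$. Taking $\beta$ small and $\varrho$ large, we bound $Z$ independently of $L$. The claim follows from \eqref{eq:ct}.
\end{proof}

We turn to the Kerr law. For $\tau>0$ consider the truncation
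\begin{equation}\label{eq:trunc}
g_\tau(s)=s\quad(s\le\tau),\qquad g_\tau(s)=\tau\big(4-3(\tau/s)^{1/3}\big)\quad(s\ge\tau).
\end{equation}
It satisfies (G) with $\Lambda=g_\infty=4\tau$. The corresponding $h(s)$ is comparable to $\min\{s^2,s^{2/3}\}$, so that
\begin{equation}\label{eq:hP}
|f(x,E)|^{4/3}\le C_\tau\,\chi(x)\,h(|E|^2).
\end{equation}

Assume (R), fix $\alpha=1/5$, and put
$$
\|u\|_Y=|u|_2+\sup_U\|u\|_{C^\alpha(U\times\T)},
$$
where $U$ runs over the components of $\R^2\setminus\Gamma$. Let $Y$ be the space of $u\in\cH$ for which this norm is finite.

We use the following interior estimate of Li and Nirenberg \cite[Theorem 1.1]{LN}; see also \cite[Corollary 1.2 and Remark 1.4]{DX}. Let a ball in $\R^3$ be divided by a $C^2$-surface into at most two parts. Let $u\in H^1$ solve the system $\Div(\mathcal A\nabla u)=\Div\Phi$ there. Assume that $\mathcal A$ and $\Phi$ are $C^\alpha$ on each part and that $\mathcal A\xi\cdot\xi\ge\lambda_0|\xi|^2$ with $\lambda_0>0$; symmetry of $\mathcal A$ is not required. Then, on the concentric ball of half the radius,
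\begin{equation}\label{eq:LN}
\|\nabla u\|_{\text{piecewise }C^\alpha}\le C\big(\|u\|_{L^2}+\|\Phi\|_{\text{piecewise }C^\alpha}\big),
\end{equation}
where the norms on the right are taken on the whole ball. The constant depends only on $\lambda_0$, the piecewise H\"older norm of $\mathcal A$, and the geometry.

\begin{Prop}\label{prop:reg}
Let the medium and $\omega_*$ be as in Theorem~\ref{th:2}. There are $\tau_0,C>0$ such that, for $\tau\le\tau_0$ and $\omega$ close to $\omega_*$, every travelling wave for the law $g_\tau$ satisfies $\|1_\Omega E\|_Y\le C|E|_2$. Under (U) we even have $\|E\|_Y\le C|E|_2$.
\end{Prop}

\begin{proof}
\emph{Step 1. A nondispersive comparison medium.} Let $\wt\eps=\eps_\infty$ under (U), and $\wt\eps=\min\{\eps_\infty,\sup_\cO\eps_\infty\}$ otherwise. Then $\wt\eps$ is piecewise Lipschitz and $c^2\sup\wt\eps<1$. Let $\wt\cR$ be the operator \eqref{eq:R} with all $\eps_n$ replaced by $\wt\eps$. By \eqref{eq:A} it is bounded on $\cH$.

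Let $Q\in\cH$, and work in the variables $(x,z)$ with $z=\theta/k$. Since only odd harmonics occur, the Helmholtz decomposition can be written as $\wt\cR Q=\partial_z\Psi+\nabla\varphi$. Here $\Div\Psi=0$ and $\|\Psi\|_{H^1}+\|\varphi\|_{H^1}\le C|Q|_2$, by Lemma~\ref{lem:loc}(a). The equations become
$$
\Delta\Psi-c^2\partial_z\wt D=0,\qquad c^2\Div\wt D=0,\qquad\text{where }\wt D=\wt\eps(\partial_z\Psi+\nabla\varphi)+Q .
$$
This is a system in divergence form for $(\Psi,\varphi)$. Its quadratic form is
$$
|\nabla\Psi|^2+c^2\wt\eps(\partial_z\Psi+\nabla\varphi)\cdot(\nabla\varphi-\partial_z\Psi)=|\nabla\Psi|^2-c^2\wt\eps|\partial_z\Psi|^2+c^2\wt\eps|\nabla\varphi|^2,
$$
which is uniformly positive definite. Apply \eqref{eq:LN} on balls of a fixed small radius. We find that $\wt\cR$ is bounded on $Y$, and that
\begin{equation}\label{eq:far}
\|1_\Omega\wt\cR Q\|_Y\le C|Q|_2\qquad\text{if $Q=0$ on }\cO\times\T .
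\end{equation}
Similarly, for fixed $n$, apply \eqref{eq:LN} to the scalar equation $\Div(\eps_n\nabla\varphi)=\Div(ue^{inkz})$. It shows that $ue^{in\theta}\mapsto(G_nu)e^{in\theta}$ is bounded in the norm of $Y$.

\emph{Step 2. A fixed point equation.} We claim that $u=E$ under (U), and $u=1_\Omega E$ otherwise, solves
\begin{equation}\label{eq:fix}
u=\cL f(x,u)+\cM u+u^0,\qquad\|u^0\|_Y\le C|E|_2 .
\end{equation}
Here $\cL$ and $\cM$ are independent of $\tau$ and bounded on both $\cH$ and $Y$, uniformly in $\omega$, and $\cM$ has norm at most $1/4$ on both spaces.

If (U) fails, then $m=0$ and $E=\wt\cR\big(f(x,E)+(\eps_\infty-\wt\eps)E\big)$. Take $\cL=1_\Omega\wt\cR$ and $\cM=0$, and use \eqref{eq:far}.

Under (U) we use $E_n=\wt R_n(P_n+(\eps_n-\eps_\infty)E_n)$ for $|n|>N$, and \eqref{eq:G} for $|n|\le N$. This gives \eqref{eq:fix} with
\begin{gather*}
\cL P=\wt\cR\sum_{|n|>N}P_ne^{in\theta}-\sum_{|n|\le N}(G_nP_n)e^{in\theta},\qquad
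\cM u=\wt\cR\sum_{|n|>N}(\eps_n-\eps_\infty)u_ne^{in\theta},\\
u^0=\sum_{|n|\le N}\big((1-G_n\eps_n)K_nD_n\big)e^{in\theta}.
\end{gather*}
We have $\|u_ne^{in\theta}\|_Y\le C|n|^\alpha\|u\|_Y$, and $\eps_n-\eps_\infty=O(n^{-2})$ in the piecewise Lipschitz norm. So $\cM$ is small for large $N$. Fix such an $N$. Then $\cL$ is bounded by Step 1, and the bound on $u^0$ follows from Step 1 and $H^2(\R^2)\subset C^\alpha(\R^2)$.

\emph{Step 3. Conclusion.} The map $u\mapsto f(x,u)$ is $C\tau$-Lipschitz on $\cH$ and satisfies $\|f(x,u)\|_Y\le C\tau\|u\|_Y$. For small $\tau$, the right-hand side of \eqref{eq:fix} is therefore a contraction of $\cH$. It maps the set $\{\|u\|_Y\le2\|u^0\|_Y\}$, which is closed in $\cH$, into itself. Hence the unique fixed point lies in this set.
\end{proof}

\section{Proof of Theorem \ref{th:1} and Theorem \ref{th:2}}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{th:1}]
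Since $T_n-\lambda\chi=T_n(1-\lambda R_n\chi)$, we have $0\in\sigma(T_n-\lambda\chi)$ if and only if $1/\lambda\in\sigma(\chi^{1/2}R_n\chi^{1/2})$. So \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:BS}
\langle R_nQ,Q\rangle>\int\frac{|Q|^2}{g_\infty\chi}\quad\text{for some $n$ and some }Q\in L^2(\Omega;\C^3).
\end{equation}
If $E\ne0$ is a travelling wave, then $P=f(x,E)\ne0$ and $E=\cR P$. Since $g<g_\infty$,
\begin{equation}\label{eq:nec}
\sum_n\langle R_nP_n,P_n\rangle=\int P\cdot E=\int_{\{P\ne0\}}\frac{|P|^2}{\chi g(|E|^2)}>\sum_n\int\frac{|P_n|^2}{g_\infty\chi},
\end{equation}
and \eqref{eq:BS} follows.

Conversely, assume \eqref{eq:BS}. We may take $Q$ with bounded support, so that $P^0=Qe^{in\theta}+\overline Qe^{-in\theta}$ belongs to $X$. By dominated convergence,
$$
\lim_{s\to\infty}\frac{J(sP^0)}{s^2}=\int\frac{|Q|^2}{g_\infty\chi}-\langle R_nQ,Q\rangle<0 .
$$
Proposition~\ref{prop:mp} gives a nontrivial wave. Proposition~\ref{prop:decay} gives the localization.
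\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Fix $\tau\le\tau_0$ so small that $g_\tau$ satisfies (S) at $\omega_*$. We solve the truncated problem for $\omega=\omega_*-\eta$ with $\eta>0$ small, and then show that the truncation is inactive. All constants below are independent of $\eta$.

\emph{Step 1. The spectral gap.} Fix $n$ such that $T_n(\omega)$ is invertible for all $\omega<\omega_*$ close to $\omega_*$. In case (P) this holds for each $n$ by assumption, and in case (W) by Lemma~\ref{lem:spec}(c). Put $S(\omega)=\omega^2T_n(\omega)$, and let $(\lambda_-(\omega),\lambda_+(\omega))$ be its spectral gap around zero.

For $\omega<\omega'$, the operator $S(\omega)-S(\omega')$ is multiplication by a function with values between $c_1(\omega'-\omega)$ and $C(\omega'-\omega)$, where $c_1>0$. Adding an operator $V$ with $s_1\le V\le s_2$ to a self-adjoint operator with a gap $(\lambda_-,\lambda_+)$ leaves $(\lambda_-+s_2,\lambda_++s_1)$ free of spectrum. Applying this to small steps in $\omega$, we see that $\lambda_-(\omega)$ and $\lambda_+(\omega)+c_1\omega$ are nonincreasing. Since $\lambda_+>0$ up to $\omega_*$, there is $\gamma_n>0$ such that for small $\eta$
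\begin{equation}\label{eq:gap}
\sigma(S(\omega))\cap(-\gamma_n,c_1\eta)=\emptyset .
\end{equation}

\emph{Step 2. The set $\cG$.} In case (P) let $\cG=(\omega_*-\eta_0,\omega_*)$. The $R_n$ are uniformly bounded for large $|n|$, and \eqref{eq:gap} covers the remaining $n$. Hence $-C\le\cR\le C/\eta$ on $\cH$. This implies $(\cR+C)(C/\eta-\cR)\ge0$, and therefore
\begin{equation}\label{eq:RP}
|\cR P|_2^2\le C\eta^{-1}\big(\langle\cR P,P\rangle+|P|_2^2\big)\qquad\text{whenever }\langle\cR P,P\rangle\ge0 .
\end{equation}

In case (W) let
$$
\cG=\{\omega=\omega_*-\eta:\ 0<\eta<\eta_0,\ d_n(\omega)\ge c_0\eta n^{-4}\text{ for all }n\}.
$$
By Lemma~\ref{lem:spec}(b) and (c), for small $s$,
$$
|(\omega_*-s,\omega_*)\setminus\cG|\le Cs\sum_{n:\ \eta_n<s}n^{-2}=o(s).
$$
Under (U), $d_n$ is bounded away from zero uniformly for large $|n|$, so $\cG$ is an interval if $\eta_0$ is small. Every $\omega\in\cG$ is nonresonant, and Lemma~\ref{lem:tunnel} gives
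\begin{equation}\label{eq:RW}
\|R_n1_\Omega\|\le C\big(1+\eta^{-1}n^4e^{-\beta_0|n|}\big),\qquad\|\cR\|\le C/\eta .
\end{equation}

\emph{Step 3. The mountain pass level.} We use cut-off modes as test functions, following Heinz, K\"upper and Stuart \cite{HKS}. Let $E_*$ be the linear mode. In case (W) put $u=E_*$ and $M=1$. In case (P) put $u=\zeta E_*$ and $M=1/\eta$, where $\zeta(x)=\zeta_0(\sqrt\eta\,x)$ and $\zeta_0\in C_c^\infty(\R^2)$ equals one near the origin. Then $|u|_2^2$ and $|1_\Omega u|_2^2$ are comparable to $M$.

Let $q(u,w)=\langle\nabla_1\times u,\nabla_1\times w\rangle-\omega^2\langle\eps_1u,w\rangle$ be the form of $S=\omega^2T_1(\omega)$, and let $q_*$ be this form at $\omega_*$. In case (W) we have $q_*(u,\cdot)=0$. In case (P) the equation for $E_*$ gives
\begin{gather*}
q_*(u,w)=\langle\nabla\zeta\times E_*,\nabla_1\times w\rangle-\langle\nabla_1\times E_*,\nabla\zeta\times w\rangle,\qquad
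q_*(u,u)=|\nabla\zeta\times E_*|_2^2 .
\end{gather*}
Since $|q(u,w)-q_*(u,w)|\le C\eta|u|_2|w|_2$, in both cases
$$
|q(u,u)|\le C\eta M,\qquad|q(u,w)|\le C(\eta M)^{1/2}\big(|w|_2+|\nabla_1\times w|_2\big).
$$
Split $u=u^++u^-$ according to the positive and negative spectrum of $S$. Since $q(u^-,u^-)\le0$, we have $|\nabla_1\times u^-|_2\le C|u^-|_2$. By \eqref{eq:gap},
$$
\gamma_1|u^-|_2^2\le-q(u^-,u^-)=-q(u,u^-)\le C(\eta M)^{1/2}|u^-|_2 .
$$
Thus $|u^-|_2^2$, $|q(u^-,u^-)|$ and $q(u^+,u^+)$ are all at most $C\eta M$. For $Q=1_\Omega u$ and small $\eta$ it follows that $|\langle Q,u^+\rangle|\ge M/C$, and so
$$
\langle S^{-1}Q,Q\rangle\ge\frac{|\langle Q,u^+\rangle|^2}{q(u^+,u^+)}-\frac{|Q|_2^2}{\gamma_1}\ge\frac M{C\eta}.
$$
The support of $Q$ has measure at most $CM$, so $\int|Q|^{4/3}\le CM$. With $P^0=Qe^{i\theta}+\overline Qe^{-i\theta}$ we obtain, for small $\eta$ and all $s\ge0$,
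$$
J(sP^0)\le M\Big(Cs^{4/3}+Cs^2-\frac{s^2}{C\eta}\Big)\le CM\eta^2,
$$
and $J(sP^0)\to-\infty$ as $s\to\infty$. For $\omega\in\cG$, Proposition~\ref{prop:mp} and \eqref{eq:hP} now give a nontrivial wave $E=\cR P$ of the truncated problem with
\begin{equation}\label{eq:small}
\int|P|^{4/3}\le CM\eta^2 .
\end{equation}

\emph{Step 4. The truncation is inactive.} By Proposition~\ref{prop:reg}, $\|P\|_Y\le C|E|_2$. Hence
$$
|P|_2^2\le|P|_\infty^{2/3}\int|P|^{4/3}\le CM\eta^2|E|_2^{2/3}.
$$
In case (W), \eqref{eq:RW} gives $|E|_2\le C\eta^{-1}|P|_2\le C|E|_2^{1/3}$. In case (P), \eqref{eq:RP} and \eqref{eq:psi1} give
$$
|E|_2^2\le C\eta^{-1}\int\big(|P|^{4/3}+|P|^2\big)\le C\big(1+|E|_2^{2/3}\big).
$$
In both cases $|E|_2\le C$, and so $\|P\|_Y\le C$. The components of $\R^2\setminus\Gamma$ satisfy a uniform cone condition. The H\"older bound and \eqref{eq:small} therefore force $|P|_\infty\to0$ as $\eta\to0$. By \eqref{eq:psi1},
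$$s_\eta:=\|E\|_{L^\infty(\Omega\times\T)}\to0 .$$
After decreasing $\eta_0$ we have $s_\eta^2\le\tau$, so $E$ is a travelling wave for the Kerr law. It is exponentially localized by Proposition~\ref{prop:decay}. Under (U) it lies in $Y$, and interpolation between the H\"older bound and the weighted $L^2$-bound gives pointwise exponential decay. This proves the existence statement, (a) and (b).

\emph{Step 5. Proof of (c).} Now $P=\chi|E|^2E$, and \eqref{eq:small} reads $\|E\|_{L^4(\Omega\times\T)}\le C\eta^{1/2}$. Hence $|P|_2\le Cs_\eta\eta$. By \eqref{eq:RW} and Proposition~\ref{prop:reg},
$$
s_\eta\le\|1_\Omega E\|_Y\le C|E|_2\le Cs_\eta .
$$
So $1_\Omega E/s_\eta$ is bounded in $Y$ and has supremum one. Its $L^4$-norm is therefore bounded below, which gives $s_\eta\le C\eta^{1/2}$. On the other hand $|E|_2\le C\eta^{-1}|P|_2\le C\eta^{-1}s_\eta^2|E|_2$, so $s_\eta^2\ge\eta/C$. Thus $|E|_2$ is comparable to $\eta^{1/2}$, and $|P|_2\le C\eta|E|_2$.

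By \eqref{eq:RW}, the harmonics $|n|>N$ of $E$ have total norm at most $C(\eta+e^{-\beta_0N/2})|E|_2$. For fixed $n$ we have $|T_n(\omega_*)E_n|_2\le C_n\eta|E|_2$. By \eqref{eq:A} and Lemma~\ref{lem:spec}(a), it follows that $\dist(E_n,\ker T_n(\omega_*))\le C_n\eta|E|_2$. Letting $\eta\to0$ and then $N\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The medium is of type (P). For $\omega\in I$ we have $\eps_1=\eps(\omega)>1$, and $0<\eps_n<1$ for $|n|\ge3$. By the Fourier transform,
$$
\sigma(T_n-\lambda\chi)=\{-\eps_n-\lambda\chi\}\cup[c^{-2}-\eps_n-\lambda\chi,\infty).
$$
So $\omega$ is admissible and nonresonant if $c^{-2}>\eps(\omega)$.

In (a), condition (S) holds, and \eqref{eq:crit} is equivalent to $c^{-2}<\eps(\omega)+g_\infty\chi$. The amplitude bound follows from the equalities in \eqref{eq:nec} and $R_n\le(c^{-2}-\eps(\omega))^{-1}$.

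In (b), the constant field $E_*=(1,0,0)$ is a linear mode at $\omega_*$. Since $\omega^2\eps(\omega)$ is increasing, the frequencies just below $\omega_*$ are nonresonant. So Theorem~\ref{th:2} applies.
\end{proof}

\end{document}
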